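\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Er}{\mathbb{R}}
\newcommand{\Ce}{\mathbb{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Thual-Fauve pulse: stabilization at a fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\begin{equation*}
u_t=(m+i\alpha\mu_0)u_{xx}-(m+i\alpha\mu_1)u
+(1+i\alpha\mu_2)|u|^2u-(1+i\alpha\mu_3)|u|^4u
\end{equation*}
on the line, for small $\alpha$ and for $m$ just below $3/16$. De
Mottoni and Schatzman constructed pulses in this regime and showed
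that the imaginary terms can stabilize them.

We give a short proof of both facts. We prescribe $\alpha$ and the
length of the pulse, and solve for $m$. The sign of the critical
eigenvalue is then read off from the dependence of $m$ on the length,
and no eigenfunction has to be expanded. The proof covers much longer
pulses than the original one. It also shows that stability is gained
at a fold of the branch, which corrects the range of $\alpha$
originally given for the stable pulses.
\end{abstract}

\maketitle

\section{Introduction}

Thual and Fauve \cite{TF} observed numerically that the quintic
Ginzburg-Landau equation has stable localized solutions when its
coefficients are complex. With real coefficients such solutions are
unstable. The effect was studied rigorously by de Mottoni and
Schatzman \cite{MS} for
\begin{equation}\label{general}
u_t=(m+i\alpha\mu_0)u_{xx}-(m+i\alpha\mu_1)u
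+(1+i\alpha\mu_2)|u|^2u-(1+i\alpha\mu_3)|u|^4u,
\end{equation}
and in most detail for the model case
\begin{equation}\label{model}
u_t=mu_{xx}-mu+(1+i\alpha)|u|^2u-|u|^4u,\qquad x\in\Er .
\end{equation}
We write $m=\frac3{16}(1-\nu)$ with $\nu>0$ small, and define $L$ by
\begin{equation*}
\cosh 2L=\nu^{-1/2},\qquad\text{so that}\qquad
L=\tfrac14\ln(4/\nu)+O(\nu).
\end{equation*}
This is the half-length of the real pulse which exists at $\alpha=0$.

A \emph{pulse} is a solution $e^{i\Omega t}\rho(x)e^{i\phi(x)}$ such
that $\rho$ is positive and decays exponentially, and
$\phi=-C|x|+D+o(1)$ at infinity. Complex conjugation reverses the
signs of $\alpha$ and $C$, so we state the results for $\alpha\ge0$.
The \emph{linearized operator} $\mathcal L$ is defined by writing the
linearized equation, in the frame rotating with the pulse, as
$w_t+\mathcal Lw=0$.

\begin{theorem}[Existence]\label{existence}
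There is $\delta>0$ such that, for all small $\nu$, equation
\eqref{model} has a continuous curve of even pulses with
$\alpha=\alpha(\ell)$, $L\le\ell\le\nu^{-\delta}$. It starts from the
real pulse. For $\ell>L$ it is smooth and $C>0$. Along it,
\begin{equation}\label{alpha}
\alpha(\ell)^2=\frac\nu4\,
\frac{1-e^{-4(\ell-L)}}{1-\pi^2/(6\ell)+\pi^2/(12\ell^2)}\,
\bigl(1+O(\ell^{-4})\bigr).
\end{equation}
In particular, a pulse exists whenever $|\alpha|\le\frac12\sqrt\nu$.
\end{theorem}

The parameter $\ell$ is the half-length of the pulse.

\begin{theorem}[Stabilization]\label{stabilization}
The function $\alpha(\ell)$ has exactly one critical point $\ell_c$,
which is its maximum, and
\begin{align}
e^{-4(\ell_c-L)}&=\frac{\pi^2}{24L^2}
\Bigl(1+O\Bigl(\frac{\ln L}L\Bigr)\Bigr),\label{lc}\\
\alpha_c=\alpha(\ell_c)&=\frac{\sqrt\nu}2
\Bigl(1+\frac{\pi^2}{12L}+O\Bigl(\frac{\ln L}{L^2}\Bigr)\Bigr).\label{ac}
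\end{align}
The spectrum of $\mathcal L$ consists of three real eigenvalues,
counted with algebraic multiplicity, and of a part contained in
$\Re z\ge\mathrm{const}\cdot\ell^{-2}>0$. Two of these eigenvalues
are zero. Moreover:
\begin{enumerate}
\item[(i)] If $\ell<\ell_c$, the third eigenvalue is negative, so the
pulse is unstable.
\item[(ii)] If $\ell=\ell_c$, then $0$ has algebraic multiplicity $3$
and geometric multiplicity $2$.
\item[(iii)] If $\ell>\ell_c$, the third eigenvalue is positive and $0$
is semisimple. Every solution which starts close enough to the pulse in
$H^2$ converges exponentially in $H^2$ to a translate of the pulse in
space and phase.
\end{enumerate}
\end{theorem}

The corresponding result for \eqref{general} is
Proposition~\ref{generalprop}.

Theorem~\ref{existence} contains the existence theorem of \cite{MS},
which covers $|\alpha|\le\alpha_m=\frac12\sqrt\nu\,(1-O(L^{-p}))$ and
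lengths $\ell\le L+L^p$, for any fixed $p$.
Theorem~\ref{stabilization} gives their stabilization result with the
same critical length, but \emph{one point of their statement has to be
corrected}. They assert stability for $\alpha_c<|\alpha|<\alpha_m$, with
\begin{equation}\label{printed}
\alpha_c=\tfrac12\sqrt\nu\,\bigl(1-\pi^2/(48L^2)+O(L^{-5/2})\bigr).
\end{equation}
In fact every stable pulse on the curve has $\alpha>\frac12\sqrt\nu$
(Remark~\ref{same}). The discrepancy arises in the last step of their
Section~5, where a ratio known to be $\frac14+O(1/L)$ is replaced by
$\frac14$. This amounts to dropping the denominator in \eqref{alpha},
that is, to replacing $\alpha$ by the increasing parameter
\begin{equation*}
\hat\alpha(\ell)=\tfrac12\sqrt\nu\,\bigl(1-e^{-4(\ell-L)}\bigr)^{1/2}.
\end{equation*}
With $\hat\alpha$ in place of $\alpha$, their statement, including
\eqref{printed}, holds as printed and follows at once from
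Theorem~\ref{stabilization}.

Here is the idea of the proof. Put $b=(1-\nu)^{-1/2}$. At $\alpha=0$
there is a pulse of half-length $\ell$ when $b=\coth2\ell$. We now turn
on $\alpha$, keep $\ell$ fixed, and let $b$ adjust. This gives a family
of exact solutions with
\begin{equation*}
b=\coth2\ell+\alpha^2\Bigl(2-\frac{\pi^2}{3\ell}+O(\ell^{-2})\Bigr).
\end{equation*}
Differentiating the family in $\ell$ shows that the third eigenvalue is
a positive multiple of $\partial_\ell b$. The first term of $b$
decreases with $\ell$ and the second increases. Stability changes where
their slopes cancel.

Section~\ref{scalar} obtains the only spectral estimate we need from a
Hardy inequality. Section~\ref{phase} computes one integral.
Sections~\ref{sec:existence} and~\ref{sec:stability} prove the two
theorems, and Section~\ref{sec:general} treats \eqref{general}. The
appendix contains the implicit function theorem that we use.

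The closest earlier work is \cite{MS}, and we know of no other proof.
We take from it the comparison with a longer real pulse, the use of an
implicit function theorem with polynomial losses, the phase equation,
and the integral which produces $\pi^2/6$. None of its lemmas is used.
Its introduction tries a differentiation with respect to the length as
a heuristic, and sets it aside. Its proof instead expands spectral
projections and eigenfunctions to second order, after a sharp study of
the spectra of two Schr\"odinger operators. Letting $b$ vary makes the
differentiation exact, and those steps become unnecessary.

The relation between a critical eigenvalue and the slope of a branch is
the exchange of stability principle of Crandall and Rabinowitz
\cite{CR}; we prove the uniform version that we need. The competition
between an exponential attraction and a $1/\ell$ repulsion of the two
fronts was found formally by Malomed and Nepomnyashchy \cite{MN} and by
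Hakim and Pomeau \cite{HP}; see the review \cite[Section IV]{Ri}. For
$\ell\ge2L$, formula \eqref{alpha} gives
$\ell\sim\pi^2\nu/(6(4\alpha^2-\nu))$, which is a law of the form
predicted in \cite{MN}. Thus the branches of \cite{MS} and \cite{MN}
join, as was hoped in \cite{MS}.

\section{The real pulse and its linearization}\label{scalar}

Substituting $u=(3m)^{1/4}e^{im\omega t}v(x)$ in \eqref{model} gives
\begin{equation}\label{F}
F(v,\omega,b,\alpha):=-v''+(1+i\omega)v-4b(1+i\alpha)|v|^2v+3|v|^4v=0,
\end{equation}
with $b=(1-\nu)^{-1/2}=\coth2L$. The linearized operator is
$\mathcal L=m\cald$, where $\cald=D_vF$. Until the end of
Section~\ref{sec:existence} we treat $b$ as an unknown.

We regard $L^2(\Er;\Ce)$ as a real Hilbert space, with
$(f,g)=\Re\int f\bar g$ and norm $\norm{\cdot}$. Spectra refer to its
complexification. The parameter $\ell$ is always large, and constants
are independent of $\ell$, $\alpha$, $\nu$ and $x$. We use three
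conventions:
\begin{itemize}
\item $\ell^*$ stands for some fixed power of $\ell$;
\item $f\approx g$ means $f-g=O(\ell^*e^{-2\ell})$;
\item a smooth function of $\ell$, or of $(\ell,\alpha)$, with values
in a Banach space is \emph{tame} if it and each of its derivatives are
$O(\ell^*)$.
\end{itemize}

Let $b_0=\coth2\ell$ and $y(x)=(1+e^{2(x-\ell)})^{-1}$, and define
$r>0$ by
\begin{equation}\label{R}
r^2=R=\frac{\sinh2\ell}{\cosh2\ell+\cosh2x}=(1-e^{-4\ell})\,y(x)\,y(-x).
\end{equation}
The first expression gives $r'^2=r^2-2b_0r^4+r^6$, hence
$F(r,0,b_0,0)=0$. The linearization at this solution is the
self-adjoint operator $\cald_0(f+ig)=Af+iBg$, where
\begin{equation*}
A=-\partial_x^2+1-12b_0R+15R^2,\qquad B=-\partial_x^2+1-4b_0R+3R^2 .
\end{equation*}
Put $\sigma=\partial_\ell r$. The equation for $r$ and its derivatives
in $x$ and $\ell$ read
\begin{equation}\label{kernel}
Br=0,\qquad Ar'=0,\qquad A\sigma=-8r^3/\sinh^22\ell .
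\end{equation}

\begin{lemma}\label{profile}
The function $r$ is tame in $H^2$. For $x\ge0$,
\begin{gather}
R=y\,\bigl(1+O(e^{-2\ell})\bigr),\qquad
\sigma/r\approx1-y\approx-r'/r,\label{front}\\
r\asymp\min(1,e^{\ell-x}),\qquad
\sigma\asymp\min(e^{2(x-\ell)},e^{\ell-x}).\label{size}
\end{gather}
Moreover $|A\sigma|=O(e^{-2\ell})\,\sigma$, and
\begin{equation}\label{products}
\norm r^2\approx2\ell,\qquad
\norm\sigma^2\approx\norm{r'}^2\approx\tfrac12,\qquad
4(r^3,\sigma)\approx2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $y'=-2y(1-y)=-\partial_\ell y$. By \eqref{R}, all derivatives
of $\ln r$ are therefore bounded, which gives tameness, and
\begin{equation*}
\frac\sigma r=1-y(x)+1-y(-x)+\frac2{e^{4\ell}-1},\qquad
\frac{r'}r=y(x)-y(-x).
\end{equation*}
For $x\ge0$ we have $1-y(-x)\le e^{-2\ell}\le2(1-y(x))$. This proves
\eqref{front} and $\sigma/r\asymp1-y$, hence \eqref{size} and the bound
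on $A\sigma$. For \eqref{products}, use \eqref{front} and take $y$ as
the variable of integration on $x>0$, with $dx=-dy/(2y(1-y))$.
\end{proof}

\begin{lemma}\label{gap}
There is $\kappa>0$ such that the spectrum of $\cald_0$ consists of
three eigenvalues $\approx0$, counted with multiplicity, and of a
subset of $[\kappa\ell^{-2},\infty)$. The spectral projection $\Pi_0$
for these three eigenvalues satisfies $\Pi_0\sigma\approx\sigma$ in
$L^2$, and its range is spanned by the orthogonal vectors
$\Pi_0\sigma$, $r'$, $ir$.
\end{lemma}

\begin{proof}
Let $(H,h,a)$ be $(B,r,0)$ or $(A,\sigma,\ell)$. For real $f\in H^1$
put $g=h\,(f/h)'$. Integration by parts gives the classical ground
state representation
\begin{equation*}
(Hf,f)=\norm g^2+\int\frac{Hh}h\,f^2
\ge\norm g^2-O(e^{-2\ell})\norm f^2 .
\end{equation*}
Suppose that $f(\pm a)=0$. For $x\ge0$ we have
\begin{equation*}
f(x)=\int_a^x\frac{h(x)}{h(s)}\,g(s)\,ds,
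\end{equation*}
and \eqref{size} shows that $h(x)/h(s)=O(e^{-|x-s|/\ell})$ for $s$
between $a$ and $x$. The same holds for $x\le0$, with $-a$. Young's
inequality gives $\norm f=O(\ell)\norm g$, so
$(Hf,f)\ge\kappa\ell^{-2}\norm f^2$ for some $\kappa>0$.

We imposed one linear condition for $B$ and two for $A$. By the min-max
principle, the spectral subspace of $\cald_0$ below $\kappa\ell^{-2}$
has dimension at most $3$. On the other hand, by \eqref{kernel} and
\eqref{products}, the restriction of $\cald_0$ to the span of the
orthogonal vectors $\sigma$, $r'$, $ir$ has norm $\approx0$. So there
are three eigenvalues $\approx0$. Finally,
$\norm{(1-\Pi_0)\sigma}\le\kappa^{-1}\ell^2\norm{A\sigma}\approx0$.
\end{proof}

\section{The phase equation}\label{phase}

To first order in $\alpha$, the frequency and the local wave number of
the pulse will be $\alpha\omega_1$ and $\alpha k(x)$, where
\begin{equation}\label{k}
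(Rk)'=\omega_1R-4b_0R^2,\qquad Rk\to0\quad\text{as }x\to\pm\infty .
\end{equation}
This problem has a unique solution: $\omega_1=4b_0\int R^2/\int R$,
which is bounded, and $k$ is odd.

\begin{lemma}\label{integral}
The function $k$ is bounded uniformly in $\ell$, and
\begin{equation*}
\omega_1\approx\omega_\infty-\frac{2\gamma}\ell,\qquad
\frac12\int k^2r\sigma\,dx\approx
\beta(\ell):=\beta_0-\frac{\beta_1}\ell+\frac{\beta_2}{\ell^2},
\end{equation*}
where $\omega_\infty=4$, $\gamma=1$, $\beta_0=2$, $\beta_1=\pi^2/3$ and
$\beta_2=\pi^2/6$.
\end{lemma}

We name these constants because Section~\ref{sec:general} changes only
their values.

\begin{proof}
Put $\Lambda=-\ln(1-y)$. Then
\begin{equation*}
\int_x^\infty y=\tfrac12\Lambda,\qquad
\int_x^\infty y^2=\tfrac12(\Lambda-y).
\end{equation*}
The ratio $\Lambda/y$ decreases with $x$ and is $\approx2\ell$ at
$x=0$. Integrate \eqref{k} from $x\ge0$ to $\infty$, divide by $R$, and
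use \eqref{front}:
\begin{equation*}
k\approx-2+(4-\omega_1)\frac\Lambda{2y}.
\end{equation*}
Since $k(0)=0$, we get $\omega_1\approx4-2/\ell$ and
$k\approx-2+\Lambda/(\ell y)$, which is bounded. By \eqref{front} again,
\begin{equation*}
\int k^2r\sigma\,dx\approx2\int_0^\infty k^2y(1-y)\,dx
\approx\int_0^1\Bigl(-2+\frac\Lambda{\ell y}\Bigr)^2dy .
\end{equation*}
It remains to use $\int_0^1\Lambda/y\,dy=\sum n^{-2}=\pi^2/6$ and
$\int_0^1\Lambda^2/y^2\,dy=\pi^2/3$. The second formula follows from
the first by integrating by parts against $1-1/y$.
\end{proof}

\section{A curve of pulses}\label{sec:existence}

\begin{lemma}\label{surface}
There are $n$ and $N$ such that, for $\ell$ large and
$|\alpha|\le\ell^{-N}$, the system
\begin{equation}\label{system}
F(v,\omega,b,\alpha)=0,\qquad(v-r,\sigma)=(v-r,ir)=0
\end{equation}
has exactly one solution
$(v,\omega,b)\in H^2_{\mathrm{even}}\times\Er^2$ within distance
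$\ell^{-n}$ of $(r,0,b_0)$. This solution is a tame function of
$(\ell,\alpha)$, and equals $(r,0,b_0)$ at $\alpha=0$. Changing
$\alpha$ to $-\alpha$ changes it to $(\bar v,-\omega,b)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{ift} to the unknown
$(w,\omega,\hat b)=(v-r,\omega,b-b_0)$. Since $H^2$ is an algebra,
\eqref{system} is polynomial in this unknown and in $\alpha$, with tame
coefficients. Its differential at the origin is
\begin{equation*}
J(w,\omega,\hat b)=\bigl(\cald_0w+i\omega r-4\hat br^3,\ (w,\sigma),\
(w,ir)\bigr).
\end{equation*}
This is a Fredholm operator of index $0$ from
$H^2_{\mathrm{even}}\times\Er^2$ to $L^2_{\mathrm{even}}\times\Er^2$,
so an a priori bound suffices.

Let $h$ be the norm of $J(w,\omega,\hat b)$, and write
$h_1=h+e^{-\ell}\norm w$. Scalar products of the first component with
$ir$ and $\sigma$ give $|\omega|+|\hat b|=O(h_1)$, by \eqref{kernel}
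and \eqref{products}. Hence $\norm{\cald_0w}=O(\ell^*h_1)$, and
Lemma~\ref{gap} gives $\norm{(1-\Pi_0)w}=O(\ell^*h_1)$. As $w$ is even,
$\Pi_0w$ is a combination of $\Pi_0\sigma\approx\sigma$ and $ir$, so
the last two components give $\norm{\Pi_0w}=O(h_1)$. Absorbing
$e^{-\ell}\norm w$, we obtain $\norm w=O(\ell^*h)$. The bound on
$\cald_0w$ then controls the $H^2$ norm. Thus $\norm{J^{-1}}=O(\ell^*)$.
The symmetry in $\alpha$ follows from uniqueness.
\end{proof}

Tame bounds persist when $N$ is increased. We shall increase $N$
finitely many times, to make terms $O(\ell^*\alpha)$ smaller than a
given negative power of $\ell$.

\begin{lemma}\label{expansion}
For $N$ large enough,
\begin{equation}\label{b}
b=\coth2\ell+\alpha^2\bigl(\beta(\ell)+E_1\bigr),\qquad
\omega=\alpha\bigl(\omega_\infty-2\gamma/\ell+E_2\bigr),
\end{equation}
where $E_j$, $\partial_\ell E_j$, $\partial_\ell^2E_j$ and
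$\alpha\partial_\alpha E_j$ are $O(\ell^{-4})$.
\end{lemma}

\begin{proof}
By symmetry, the Taylor expansions in $\alpha$ begin with
\begin{equation*}
v=r+i\alpha q+\alpha^2s+\cdots,\qquad
\omega=\alpha\omega_1+\cdots,\qquad b=b_0+\alpha^2b_2+\cdots,
\end{equation*}
with real tame coefficients. Near any given $x$, and for small
$\alpha$, we may write $v=\rho e^{i\phi}$. Then \eqref{F} becomes
\begin{equation*}
(\rho^2\phi')'=\omega\rho^2-4\alpha b\rho^4,\qquad
-\rho''+\rho+\phi'^2\rho-4b\rho^3+3\rho^5=0 .
\end{equation*}
Here $\phi=\alpha q/r+\cdots$ and $\rho=r+\alpha^2\rho_2+\cdots$, with
$\rho_2=s+\frac12r\,(q/r)^2$. Put $k=(q/r)'$, so that $Rk=rq'-r'q$
vanishes at infinity. The first equation at order $\alpha$ is
\eqref{k}. The second at order $\alpha^2$ is
\begin{equation}\label{second}
A\rho_2+k^2r=4b_2r^3 .
\end{equation}
Since $k$ is bounded, $q/r=O(\ell^*+|x|)$. Thus $\rho_2$ and $\rho_2'$
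are $O(\ell^*)$ uniformly in $x$, and
$(A\rho_2,\sigma)=(\rho_2,A\sigma)\approx0$. The scalar product of
\eqref{second} with $\sigma$ now gives $b_2\approx\beta(\ell)$, by
\eqref{products} and Lemma~\ref{integral}.

By Taylor's formula, each $E_j$ has the form
$f(\ell)+\alpha^2g(\ell,\alpha)$, with $f$ and $g$ tame and
$f\approx0$. The term $\alpha^2g$ satisfies the required bounds for
large $N$. For $f$ we use Landau's interpolation inequality
\begin{equation*}
|f'(\ell)|\le h^{-1}|f(\ell+h)-f(\ell)|+h\sup_{[\ell,\ell+h]}|f''|,
\end{equation*}
with $h$ a large negative power of $\ell$. It shows that $f'$ decays
faster than every power of $\ell$. Applied to $f'$, it shows the same
for $f''$.
\end{proof}

\begin{lemma}\label{shape}
For $N$ large enough, $v$ is the profile of a pulse, and $C$ has the
sign of $\alpha$.
\end{lemma}

\begin{proof}
Write \eqref{F} as $v''=(\zeta^2+V)v$, with $\zeta^2=1+i\omega$,
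$\Re\zeta>0$ and $V=O(|v|^2)$. Since $v$ is uniformly close to $r$, it
does not vanish where $R\ge1/20$. On the remaining part of $x>0$, which
is a half-line, $\Re(\zeta^2+V)\ge\frac12$, and so
$(|v|^2)''\ge|v|^2$. There $|v|^2$ is convex and tends to $0$, hence is
nonincreasing. A zero would force $v$ to vanish on a half-line, and
then everywhere. So $v$ has no zeros.

The maximum principle gives $|v|^2=O(e^{-x})$ for fixed $\ell$. As $V$
is integrable, the linear equation has a basis of solutions
$e^{\pm\zeta x}(1+o(1))$ at $+\infty$ \cite[Chapter~3, \S8]{CL}. The
function $v$ is a nonzero multiple of the decaying one. Thus
$C=\Im\zeta$, which has the sign of $\omega$, hence of $\alpha$ by
\eqref{b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Fix $N\ge1$ so large that the preceding lemmas and
Proposition~\ref{slope} below hold, and put $\delta=1/(4N)$. For
$L\le\ell\le\nu^{-\delta}$ we must solve $b(\ell,\alpha)=\coth2L$. By
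\eqref{b},
\begin{equation}\label{balpha}
\partial_\alpha b=\alpha\bigl(2\beta_0+O(1/\ell)\bigr)>0
\qquad\text{for }\alpha>0 .
\end{equation}
At $\alpha=0$ we have $b=\coth2\ell\le\coth2L$. At
$\alpha=\ell^{-N}\ge\nu^{1/4}$ we have
$b\ge1+\frac12\beta_0\sqrt\nu>\coth2L$. So there is a unique root
$\alpha(\ell)\in[0,\ell^{-N}]$. It is continuous, and it is positive
and smooth for $\ell>L$. Since
\begin{equation*}
\coth2L-\coth2\ell=\frac{\sinh2(\ell-L)}{\sinh2L\,\sinh2\ell}
=\frac\nu2\bigl(1-e^{-4(\ell-L)}\bigr)\bigl(1+O(\nu)\bigr)
\end{equation*}
and $\nu\le\ell^{-4}$, relation \eqref{b} gives
\begin{equation}\label{curve}
\alpha(\ell)^2=\frac{\nu\,(1-e^{-4(\ell-L)})}{2\beta(\ell)}\,
\bigl(1+O(\ell^{-4})\bigr).
\end{equation}
This is \eqref{alpha}. It implies $\alpha(\ell)>\frac12\sqrt\nu$ for
$\ell\ge2L$, so $\alpha(\ell)$ takes every value in
$[0,\frac12\sqrt\nu]$.
\end{proof}

\section{Stability along the curve}\label{sec:stability}

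Let $\cald$ be the linearization at the solution given by
Lemma~\ref{surface}. A subscript $\ell$ denotes the derivative at fixed
$\alpha$. Invariance under rotations and translations gives
$\cald(iv)=\cald v'=0$.

\begin{proposition}\label{slope}
For $N$ large enough, the spectrum of $\cald$ consists of three
eigenvalues $0,0,\lambda$, counted with algebraic multiplicity, and of
a subset of $\Re z>\frac12\kappa\ell^{-2}$. The number $\lambda$ is
real, and
\begin{equation}\label{lambda}
\lambda=4b_\ell\,\bigl(1+O(1/\ell)\bigr).
\end{equation}
If $b_\ell=0$ and $\omega_\ell\ne0$, then $0$ has geometric
multiplicity $2$ and algebraic multiplicity $3$.
\end{proposition}

\begin{proof}
Put $g=\kappa\ell^{-2}$, and let $\Re z\le g/2$, $|z|\ge g/4$. By
Lemma~\ref{gap}, $(1+|t|)/|t-z|=O(\ell^2)$ for $t$ in the spectrum of
$\cald_0$. Hence $(\cald_0-z)^{-1}$ has norm $O(\ell^2)$ from $L^2$ to
$H^2$, uniformly in $z$. By tameness, $\cald-\cald_0$ has norm
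$O(\ell^*\alpha)$ from $H^2$ to $L^2$. A Neumann series shows that all
these $z$ belong to the resolvent set of $\cald$, and that the Riesz
projection $\Pi$ of $\cald$ for the circle $|z|=g/4$ satisfies
$\Pi=\Pi_0+O(\ell^*\alpha)$. So $\Pi$ has rank $3$.

The range of $\Pi$ contains $iv$ and $v'$. Modulo these two vectors,
$\cald$ acts on it as multiplication by a real number $\lambda$, which
is the third eigenvalue. By parity, the vector
\begin{equation*}
\psi=\sigma-\norm v^{-2}(\sigma,iv)\,iv=\sigma+O(\ell^*\alpha)
\end{equation*}
is orthogonal to $v'$ as well as to $iv$. Therefore
$(\cald f,\psi)=\lambda(f,\psi)$ for every $f$ in the range of $\Pi$.

Now differentiate $F=0$ with respect to $\ell$:
\begin{equation}\label{key}
\cald v_\ell+\omega_\ell\,iv=b_\ell\,Q,\qquad Q=4(1+i\alpha)|v|^2v .
\end{equation}
Applying $\Pi$ and taking the scalar product with $\psi$ gives the
exact identity
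\begin{equation*}
\lambda\,(\Pi v_\ell,\psi)=b_\ell\,(\Pi Q,\psi).
\end{equation*}
Up to errors $O(\ell^*\alpha)$, the two scalar products are
$(\sigma,\Pi_0\sigma)\approx\frac12$ and $(4r^3,\Pi_0\sigma)\approx2$.
This proves \eqref{lambda}. If $b_\ell=0$, then $\lambda=0$ and
\eqref{key} reads $\cald v_\ell=-\omega_\ell\,iv$. This is a Jordan
chain when $\omega_\ell\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stabilization}]
By \eqref{b},
\begin{equation}\label{bl}
b_\ell=-\frac2{\sinh^22\ell}
+\alpha^2\Bigl(\frac{\beta_1}{\ell^2}+O(\ell^{-3})\Bigr),\qquad
b_{\ell\ell}=\frac{8\coth2\ell}{\sinh^22\ell}+O(\alpha^2\ell^{-3}).
\end{equation}
Let $h(\ell)=b_\ell(\ell,\alpha(\ell))$. By \eqref{lambda}, $\lambda$
has the sign of $h$. By \eqref{balpha}, $\alpha'=-h/\partial_\alpha b$
has the opposite sign for $\ell>L$. We have $h(L)<0$ because
$\alpha(L)=0$, and $h(2L)>0$ because $\alpha(2L)^2\asymp\nu$ while
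$e^{-8L}\asymp\nu^2$. At any zero of $h$ we have $\alpha'=0$, so
\eqref{bl} gives
\begin{equation*}
h'=b_{\ell\ell}=\alpha^2\bigl(4\beta_1\ell^{-2}+O(\ell^{-3})\bigr)>0 .
\end{equation*}
Hence $h$ has exactly one zero $\ell_c$, which lies in $(L,2L)$, and
$h$ changes there from negative to positive. By \eqref{b},
$\omega_\ell=\alpha(2\gamma\ell^{-2}+O(\ell^{-4}))\ne0$ at $\ell_c$.
All the spectral assertions now follow from Proposition~\ref{slope}.

Put $Y=e^{-4(\ell_c-L)}$. By \eqref{curve} and \eqref{bl}, the equation
$h(\ell_c)=0$ reads
\begin{equation*}
2\nu Y=\frac{\nu(1-Y)\beta_1}{2\beta_0\ell_c^2}\bigl(1+O(1/L)\bigr).
\end{equation*}
Thus $Y\asymp L^{-2}$, so $\ell_c=L+O(\ln L)$, and then
\begin{equation}\label{Y}
e^{-4(\ell_c-L)}=\frac{\beta_1}{4\beta_0L^2}
\Bigl(1+O\Bigl(\frac{\ln L}L\Bigr)\Bigr).
\end{equation}
This is \eqref{lc}, and \eqref{ac} follows from \eqref{alpha}.

For the nonlinear assertion we use the generalized principle of
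linearized stability \cite[Theorem~2.1]{PSZ}, in the following form.
Consider $w_t+\mathcal Aw=f(w)$, where $\mathcal A:X_1\to X_0$ has
maximal $L^2$-regularity and $f$ is $C^1$ from
$X=(X_0,X_1)_{1/2,2}$ to $X_0$. Suppose that the equilibria near $w_*$
form a $C^1$ manifold, tangent at $w_*$ to the kernel of the
linearization and of the same dimension. Suppose also that $0$ is a
semisimple eigenvalue and that the rest of the spectrum lies in
$\Re z>0$. Then $w_*$ is stable in $X$, and solutions starting near it
converge exponentially in $X$ to an equilibrium.

We apply this in the rotating frame, with $X_0=H^1$, $X=H^2$ and
$X_1=H^3$. The operator $\mathcal A$ has constant coefficients, and its
maximal regularity follows from Plancherel's theorem. By elliptic
regularity, the spectral properties of $\cald$ in $L^2$ also hold in
$H^1$. By the implicit function theorem, the equilibria near $v$ lie on
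a two-dimensional graph over $\ker\cald$. This graph contains the
two-dimensional orbit $\{e^{i\theta}v(\cdot-x_0)\}$ near $v$, so the
two coincide locally. This proves (iii).
\end{proof}

\begin{remark}\label{same}
The function $\alpha(\ell)$ decreases for $\ell>\ell_c$ and exceeds
$\frac12\sqrt\nu$ for $\ell\ge2L$. Hence all the stable pulses on the
curve have $\alpha>\frac12\sqrt\nu$.

The pulses of \cite{MS} do lie on this curve. They are even, and for
some $\ell\le2L^p$ they satisfy
$\norm{v-r}_{H^2}+|\omega|+|b-b_0|+|\alpha|=O(\ell^*\sqrt\nu)$. This is
smaller than every negative power of $\ell$. Minimize
$\norm{e^{-i\theta}v-r(\cdot\,;\ell')}$ over $|\theta|\le1$ and
$|\ell'-\ell|\le1$. By \eqref{size}, the minimizer has
$|\theta|+|\ell'-\ell|=O(\ell^*\sqrt\nu)$. The conditions for a minimum
are the two constraints in \eqref{system}, and uniqueness in
Lemma~\ref{surface} applies.

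As a check, \eqref{lambda} and \eqref{bl} give the principal terms
$-6e^{-4\ell}+\pi^2\alpha^2/(4\ell^2)$ for $m\lambda$. They agree with
those computed in \cite[Section~5]{MS}.
\end{remark}

\section{General coefficients}\label{sec:general}

For \eqref{general}, put $c=\mu_0/m$, $a_2=\mu_2-c$, $a_3=\mu_3-c$, and
redefine
\begin{equation}\label{constants}
\begin{aligned}
\gamma&=a_2-\tfrac98a_3,&
\beta_0&=\tfrac12\bigl(2a_2-\tfrac{15}8a_3\bigr)^2
+\tfrac3{128}a_3^2+c(a_2-a_3),\\
\beta_2&=\tfrac{\pi^2}6\gamma^2,&
\beta_1&=\gamma\Bigl(\tfrac{\pi^2}{12}(4a_2-3a_3)-\tfrac34a_3+c\Bigr).
\end{aligned}
\end{equation}
As before, $\beta(\ell)=\beta_0-\beta_1/\ell+\beta_2/\ell^2$.

\begin{proposition}\label{generalprop}
Fix the $\mu_j$, and suppose that $\beta_0>0$ at $m=3/16$. For small
$\nu$, equation \eqref{general} has a curve of pulses,
$L\le\ell\le\nu^{-\delta}$, which satisfies \eqref{curve}. If
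$\beta_1>0$ at $m=3/16$, then Theorem~\ref{stabilization} holds for
this curve, with $\ell_c$ and $\alpha_c$ given by \eqref{Y} and
\eqref{curve}. If $\beta_1<0$ at $m=3/16$, all these pulses are
unstable.
\end{proposition}

\begin{proof}
The substitution $u=(3m)^{1/4}e^{i(m\omega-\alpha\mu_1)t}v(x)$ gives
\begin{equation*}
F=-(1+i\alpha c)v''+(1+i\omega)v-4b(1+i\alpha\mu_2)|v|^2v
+3(1+i\alpha\mu_3)|v|^4v .
\end{equation*}
We hold $c$ fixed while $b$ varies; all estimates are uniform for
bounded $c$. Nothing has changed at $\alpha=0$. Hence
Lemma~\ref{surface} and Proposition~\ref{slope} keep their proofs, with
$Q=4(1+i\alpha\mu_2)|v|^2v$. So does Lemma~\ref{shape}, with
$\zeta^2=(1+i\omega)/(1+i\alpha c)$ and no claim on the sign of $C$.

It remains to recompute \eqref{b}. With $S=\rho''-\phi'^2\rho$ and
$T=(\rho^2\phi')'/\rho$, the polar equations are
\begin{equation*}
T+\alpha cS=\omega\rho-4\alpha b\mu_2\rho^3+3\alpha\mu_3\rho^5,\qquad
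S-\alpha cT=\rho-4b\rho^3+3\rho^5 .
\end{equation*}
Using $r''=r-4b_0r^3+3r^5$, we find in place of \eqref{k} and
\eqref{second}
\begin{equation*}
(Rk)'=(\omega_1-c)R-4b_0a_2R^2+3a_3R^3,\qquad
A\rho_2+k^2r+c\,(Rk)'/r=4b_2r^3 .
\end{equation*}
Integrate the first equation as in Lemma~\ref{integral}, using also
$\int_x^\infty y^3=\frac12(\Lambda-y-\frac12y^2)$. With
$\omega_\infty=c+4a_2-3a_3$, this gives
\begin{equation*}
\omega_1\approx\omega_\infty-\frac{2\gamma}\ell,\qquad
k\approx K:=-2a_2+\tfrac32a_3+\tfrac34a_3y+\frac{\gamma\Lambda}{\ell y}
\quad(x\ge0).
\end{equation*}
In the scalar product of the second equation with $\sigma$, the new
term is $c$ times
\begin{equation*}
\int(Rk)'\frac\sigma r\,dx\approx2\int_0^\infty(Rk)'(1-y)\,dx
=2\int_0^\infty Rk\,y'\,dx\approx-2\int_0^1yK\,dy .
\end{equation*}
Therefore $b_2\approx\int_0^1(\frac12K^2-cyK)\,dy$. The two integrals
in Lemma~\ref{integral} and $\int_0^1\Lambda\,dy=1$ show that this
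equals $\beta(\ell)$. So Lemma~\ref{expansion} holds with the new
constants.

The construction of the curve used only $\beta_0>0$. The proof of
Theorem~\ref{stabilization} used in addition $\beta_1>0$ and
$\gamma\neq0$, and the former implies the latter. If $\beta_1<0$, then
$b_\ell<0$ by \eqref{bl}, so $\lambda<0$.
\end{proof}

When $\mu_0=0$ and $(\mu_2,\mu_3)\ne(0,0)$, we always have $\beta_0>0$,
and the condition for stabilization is
\begin{equation*}
\chi:=\frac{3\beta_1}{8\beta_0}=
\frac{\bigl(\mu_2-\frac98\mu_3\bigr)
\bigl(\frac{\pi^2}4\mu_2-\frac{3\pi^2}{16}\mu_3-\frac9{16}\mu_3\bigr)}
{\bigl(2\mu_2-\frac{15}8\mu_3\bigr)^2+\frac3{64}\mu_3^2}>0 .
\end{equation*}
The formula for $\chi$ in \cite[Section~6]{MS}, where the general case
is sketched, has the opposite sign before $\frac9{16}\mu_3$ and lacks
the term $\frac3{64}\mu_3^2$. It is also stated there that $\mu_0$ does
not affect the condition, whereas \eqref{constants} shows that it does.

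\section{Appendix. Implicit functions with polynomial bounds}

The following is the usual contraction argument, with the powers of
$\ell$ recorded; compare the appendix of \cite{MS}.

\begin{lemma}\label{ift}
Let $G(z,\ell,\alpha)$ be a smooth map, where $z$ and $G$ take values
in Banach spaces. Assume that $G$ and each of its derivatives are
$O(\ell^*)$ for $\norm z\le1$ and $|\alpha|\le1$. Assume also that
$G(0,\ell,0)=0$, and that $J=D_zG(0,\ell,0)$ has an inverse of norm
$O(\ell^*)$. Then there are $n$ and $N$ such that, for $\ell$ large and
$|\alpha|\le\ell^{-N}$, the equation $G=0$ has exactly one solution
with $\norm z\le\ell^{-n}$. This solution is a tame function of
$(\ell,\alpha)$.
\end{lemma}

\begin{proof}
Choose $j$ so that $\ell^j$ bounds $J^{-1}$ and the first and second
derivatives of $G$. Put $n=2j+1$, $N=4j+2$ and
$\Phi(z)=z-J^{-1}G(z,\ell,\alpha)$. For $\norm z\le\ell^{-n}$,
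\begin{equation*}
\norm{D\Phi(z)}\le\ell^{2j}(\norm z+|\alpha|)\le2/\ell,\qquad
\norm{\Phi(0)}\le\ell^{2j}|\alpha|\le\ell^{-n-1}.
\end{equation*}
So $\Phi$ is a contraction of this ball into its interior. At the fixed
point, $D_zG=J(1-D\Phi)$ has an inverse of norm at most $2\ell^j$, and
the ordinary implicit function theorem shows that $z(\ell,\alpha)$ is
smooth. Differentiating $G=0$ expresses each derivative of $z$ as
$(D_zG)^{-1}$ applied to a polynomial in derivatives of $G$ and lower
derivatives of $z$. Tameness follows by induction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CL} E.~A. Coddington and N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation,
perturbation of simple eigenvalues, and linearized stability}, Arch.
Rational Mech. Anal. \textbf{52} (1973), 161--180.

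\bibitem{HP} V. Hakim and Y. Pomeau, \emph{On stable localized
structures and subcritical instabilities}, Eur. J. Mech. B Fluids
\textbf{10} (1991), Suppl., 137.

\bibitem{MN} B.~A. Malomed and A.~A. Nepomnyashchy, \emph{Kinks and
solitons in the generalized Ginzburg-Landau equation}, Phys. Rev. A
\textbf{42} (1990), 6009.

\bibitem{MS} P. de Mottoni and M. Schatzman, \emph{The Thual-Fauve
pulse: skew stabilization}, arXiv:math/9909083 (1999).

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, \emph{On
convergence of solutions to equilibria for quasilinear parabolic
problems}, J. Differential Equations \textbf{246} (2009), 3902--3931.

\bibitem{Ri} H. Riecke, \emph{Localized structures in pattern-forming
systems}, arXiv:patt-sol/9810002 (1998).

\bibitem{TF} O. Thual and S. Fauve, \emph{Localized structures
generated by subcritical instabilities}, J. Phys. France \textbf{49}
(1988), 1829--1833.

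\end{thebibliography}

\end{document}
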